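\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\B}{\mathbb B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Idealistic relations and Polish group actions]{Idealistic equivalence relations and Polish group actions: an analytic counterexample and a Borel characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC an idealistic analytic equivalence relation with Borel classes that is not Borel reducible to any orbit equivalence relation. This answers negatively the question whether every idealistic equivalence relation is Borel bireducible with an orbit equivalence relation. For Borel relations we prove the opposite. A Borel equivalence relation carries ccc $\sigma$-ideals on its classes that are Borel with parameters if and only if it is classwise Borel isomorphic to the orbit equivalence relation of a free Polish group action.
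\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an analytic equivalence relation on a standard Borel space $X$. Suppose that each class $C$ carries a $\sigma$-ideal $I_C$ with $C\notin I_C$. Suppose also that $I_C$ is ccc: there is no uncountable disjoint family of Borel subsets of $C$ outside $I_C$. Consider two definability conditions.
\begin{itemize}
\item[(I)] For every Borel $A\subseteq X\times X$, the set $\{x: A_x\cap[x]\in I_{[x]}\}$ is Borel.
\item[(SI)] For every standard Borel space $P$ and Borel $A\subseteq P\times X$, the set $\{(p,x): A_p\cap[x]\in I_{[x]}\}$ is Borel.
\end{itemize}
The relation $E$ is \emph{idealistic} \cite{KL} if it has such ideals satisfying (I). Borrowing a term of de Rancourt and Miller (see \cite{KW}), we call it \emph{strongly idealistic} if it has such ideals satisfying (SI). Here the ccc is part of both definitions. Clearly (SI) implies (I). Every \emph{orbit equivalence relation}, that is, one induced by a Borel action of a Polish group, is strongly idealistic.

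Two relations are \emph{classwise Borel isomorphic} if there are Borel reductions in both directions that induce mutually inverse maps of the quotients.

\subsection*{Previous results}
The basic problem, recorded as open in \cite[Question 1.1]{CMR}, is whether every idealistic equivalence relation is Borel bireducible with an orbit equivalence relation.

On the negative side, Becker constructed an idealistic analytic relation $E_{\mathbb B}$ with Borel classes and showed, under analytic determinacy, that it is not an orbit equivalence relation. Under the same hypothesis, Calderoni and Motto Ros \cite{CMR} showed that it is not classwise Borel isomorphic to one. K\"oksal, Lichman and Solecki \cite{KLS} proved this in ZFC, for $E_{\mathbb B}$ and a variant $F_{\mathbb B}$. Both relations are Borel reducible to isomorphism of countable groups, and these results leave the basic problem open.

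On the positive side, the answer is yes for idealistic relations that are already known to reduce to a Borel orbit equivalence relation \cite[Proposition 1.5]{CMR}. Chen \cite{Ch} proved that a Borel equivalence relation with a uniformly Borel family of Polish \emph{topologies} on its classes is bireducible with the orbit relation of a free action.

\subsection*{New results}
Both theorems are proved in ZFC.

\begin{mainthm}\label{A}
There is an analytic equivalence relation $F$ on a Polish space such that:
\begin{enumerate}
\item $F$ has exactly $\aleph_1$ classes, and all of them are Borel;
\item $F$ is strongly idealistic, and hence idealistic;
\item $F$ is not Borel reducible to any orbit equivalence relation.
\end{enumerate}
\end{mainthm}

This strengthens the existence theorem of \cite{KLS} from ``not classwise Borel isomorphic'' to ``not Borel reducible'', and answers \cite[Question 1.1]{CMR} negatively. The second theorem shows that no Borel relation satisfies (2) and (3).

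\begin{mainthm}\label{B}
For a Borel equivalence relation $E$, the following are equivalent.
\begin{enumerate}
\item $E$ is strongly idealistic.
\item $E$ is classwise Borel isomorphic to the orbit equivalence relation of a free Borel action of a Polish group.
\item $E$ is classwise Borel isomorphic to an orbit equivalence relation.
\end{enumerate}
\end{mainthm}

Unlike the earlier positive results, the implication (1)$\Rightarrow$(2) assumes neither a reduction nor a topology. It does use (SI). I do not know whether (I) suffices for every Borel $E$. Remark~\ref{weak} gives a condition under which it does.

Theorem~\ref{A} is proved in Section~\ref{sA}, and Theorem~\ref{B} in Sections~\ref{sLinked}--\ref{sMetric}. For standard descriptive set theory see \cite{K}.

\section{The analytic counterexample}\label{sA}

As in Becker's approach, we use the Borel ranks of individual classes. We make some classes much more complicated than their simplest members would allow for an orbit, and put the ideals on a simple part of each class.

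Let $\LO$ be the Polish space of linear orders on $\omega$, with the usual action of $S_\infty$. Let $\eta$ be the order type of $\mathbb Q$. The product $K\cdot L$ consists of $L$ copies of $K$. The power $\omega^K$ consists of the finitely supported functions $K\to\omega$, compared at the largest point of difference. Both operations are given by Borel maps on $\LO$, and they agree with ordinal arithmetic on well-orders. We use three classical facts.
\begin{itemize}
\item (Vaught \cite{V}) An invariant $\bPi^0_\xi$ subset of $\LO$ is defined by an infinitary $\Pi_\xi$ sentence, and so by a sentence of quantifier rank at most $\omega\cdot\xi$.
\item (Harrison \cite{H}) For every real $z$ there is a $z$-recursive linear order of type $\omega_1^z\cdot(1+\eta)$.
\item (Sami \cite{S}; see also \cite{D}) If a continuous action of a Polish group on a Polish space is recursively presented relative to $z$, then the orbit of a point $v$ is $\bPi^0_{\alpha+2}$, where $\alpha=\omega_1^{z\oplus v}$. Any finite number in place of $2$ would do below.
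\end{itemize}

Let $\mathcal K_\delta$ be the class of countable orders $\omega^\delta\cdot(1+L)$, with $L$ possibly empty. Then $\mathcal K_\delta\subseteq\mathcal K_\gamma$ for $\gamma\le\delta$. The next argument goes back to Karp \cite{Ka}.

\begin{lemma}\label{karp}
If $\delta\ge\omega\cdot\xi$, then all members of $\LO\cap\mathcal K_\delta$ belong to the same invariant $\bPi^0_\xi$ sets.
\end{lemma}

\begin{proof}
Write $\equiv_\delta$ for equivalence up to quantifier rank $\delta$. We show by induction that $A\equiv_\delta B$ for $A,B\in\mathcal K_\delta$. Given $\gamma<\delta$ and $a\in A$, it suffices by symmetry to find $b\in B$ with $A_{<a}\equiv_\gamma B_{<b}$ and $A_{>a}\equiv_\gamma B_{>b}$. The second condition holds for every $b$, since both orders lie in $\mathcal K_\gamma$. Write $A_{<a}=A'+\rho$, where $\rho<\omega^\gamma$ and $A'$ is empty or in $\mathcal K_\gamma$. Choose $b$ so that $B_{<b}$ has type $\rho$ or $\omega^\gamma+\rho$, respectively.
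\end{proof}

For $K\in\LO$, let $w(K)$ be the type of the largest well-ordered initial segment of $K$. Let $\ell(K)$ be the least $\gamma$ with $w(K)<\omega^{\gamma+1}$. On $Y=\LO\times\LO$ define
\[
\varphi(K,L)=\begin{cases}
\ell(K)+1&\text{if $K$ is a well-order and }L\not\cong\omega^K,\\
\ell(K)&\text{otherwise.}
\end{cases}
\]
Let $y\mathrel Fy'$ if and only if $\varphi(y)=\varphi(y')$, and put $C_\gamma=\varphi^{-1}(\gamma)$.

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{$F$ is analytic.} We have $\ell(K)\le\ell(K')$ if and only if $w(K)\le(1+w(K'))\cdot n$ for some $n<\omega$. For fixed $n$, the latter says that for every $a\in K$, either $K_{\le a}$ is ill-founded, or it is a sum of $n$ orders each isomorphic to an initial segment of $1+K'$. So the relation $\ell(K)=\ell(K')$ is analytic.

Let $Q$ be the set of pairs $(K,L)$ such that $K$ is a well-order and $L\cong\omega^K$. It is coanalytic, since two well-orders are isomorphic exactly when neither is isomorphic to a proper initial segment of the other. Define an analytic relation $R$ by
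\[
R((K,L),K')\iff (L\cong\omega^K\text{ and }K'\cong K)\ \text{ or }\ ((K,L)\notin Q\text{ and }K'\cong K\cdot\omega).
\]
Every $y$ is $R$-related to some $K'$. We claim that $R(y,K')$ implies $\ell(K')=\varphi(y)$. Let $y=(K,L)$. If $K$ is ill-founded, then $\ell(K\cdot\omega)=\ell(K)=\varphi(y)$. If $K$ is a well-order, then only one clause of $R$ can apply, and $\ell(K\cdot\omega)=\ell(K)+1$. This proves the claim. Hence
\[
y\mathrel Fy'\iff\exists K',K''\,\bigl(R(y,K')\wedge R(y',K'')\wedge\ell(K')=\ell(K'')\bigr),
\]
which is analytic.

\emph{Proof of (1).} The condition $w(K)>\beta$ says that $K_{<a}\cong\beta$ for some $a$, so it is Borel. Thus each level set of $\ell$ is Borel. Only countably many isomorphism types of well-orders have $\ell\le\gamma$, and isomorphism classes are Borel. So $C_\gamma$ is Borel.

Fix a recursive $L_0\in\LO$. For $\gamma<\omega_1$ fix $H_\gamma\in\LO$ of type $\omega^\gamma\cdot(1+\eta)$. This order is ill-founded and $w(H_\gamma)=\omega^\gamma$. Hence $(g\cdot H_\gamma,L_0)\in C_\gamma$ for all $g\in S_\infty$. In particular every $C_\gamma$ is nonempty.

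\emph{Proof of (2).} Let $I_\gamma$ consist of those $A\subseteq C_\gamma$ for which $\{g:(g\cdot H_\gamma,L_0)\in A\}$ is meager in $S_\infty$. This is a proper ccc $\sigma$-ideal. Let $P$ be Polish and $A\subseteq P\times Y$ Borel. The set
\[
B=\bigl\{(p,K):\{g:(g\cdot K,L_0)\in A_p\}\text{ is meager}\bigr\}
\]
is Borel \cite[16.1]{K}, say $\bPi^0_\xi$, and each $B_p$ is invariant. Put $\delta=\omega\cdot\xi$. By Lemma~\ref{karp},
\[
A_p\cap C_\gamma\in I_\gamma\iff(p,H_\gamma)\in B\iff(p,H_{\min(\gamma,\delta)})\in B.
\]
The map $y\mapsto\min(\varphi(y),\delta)$ has countable range and Borel fibers. So (SI) holds.

\emph{Proof of (3).} Suppose that $f$ is a Borel reduction of $F$ to an orbit equivalence relation. By \cite[5.2.1]{BK} we may assume that the action is continuous on a Polish space. Let $f$ be $\mathbf\Sigma^0_\beta$-measurable. Choose a real $z$ such that the action is recursively presented relative to $z$, the map $f$ is $\Delta^1_1(z)$, and $\alpha:=\omega_1^z>\beta$. Note that $\omega^\alpha=\alpha$.

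By Harrison's theorem, $C_\alpha$ contains a $z$-recursive point $y$. Then $f(y)\in\Delta^1_1(z)$, so $\omega_1^{z\oplus f(y)}=\alpha$. By Sami's theorem the orbit of $f(y)$ is $\bPi^0_{\alpha+2}$. Since $\beta+\alpha=\alpha$, its preimage $C_\alpha$ is also $\bPi^0_{\alpha+2}$.

Fix $K\in\LO$ of type $\alpha\cdot2$. Then $\ell(K)=\alpha$, so
\[
\{L:(K,L)\in C_\alpha\}=\{L:L\cong\omega^{\alpha\cdot2}\}.
\]
This set is therefore invariant and $\bPi^0_{\alpha+2}$. But $\omega\cdot(\alpha+2)=\alpha+\omega\cdot2<\alpha\cdot2$. By Lemma~\ref{karp}, the set also contains the orders of type $\omega^{\alpha\cdot2}\cdot2$, a contradiction.
\end{proof}

\section{Linked relations}\label{sLinked}

From now on $E$ is a Borel equivalence relation on a Borel set $X\subseteq2^\omega$. A \emph{system} is an assignment $I=(I_C)$ of proper ccc $\sigma$-ideals satisfying (SI). Only the Borel members of the ideals matter.

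The proof of Theorem~\ref{B} replaces the given system twice, by the same construction. After the first replacement, compatibility of positive sets is a countable union of Borel rectangles. After the second, each quotient algebra has a countable dense subset. We then attach to each class a Polish metric space with that algebra as its category algebra.

Fix a system $I$. The words \emph{null}, \emph{positive} and \emph{almost all} refer to $I_C$ on a class $C$. On $C^n$ they refer to its Fubini power: a Borel set $S\subseteq C\times C^{n-1}$ is null if $S_x$ is null for almost all $x$. By (SI), the corresponding quantifiers preserve Borelness, uniformly in parameters and in the class.

Let $E^{[n]}$ be the set of $n$-tuples of pairwise equivalent points. A \emph{relation} is a Borel set $T\subseteq E^{[n+1]}$, for some $n\ge1$. Write $T(p)=\{y:(p,y)\in T\}$ and $T^{-1}(y)=\{p:(p,y)\in T\}$. For Borel $S\subseteq C^n$, put
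\[
T[S]=\{y\in C:T^{-1}(y)\cap S\text{ is positive}\}.
\]
The \emph{product} of two relations is defined by $(T\wedge T')(p,p')=T(p)\cap T'(p')$. Then
\begin{equation}\label{prod}
T[S]\cap T'[S']=(T\wedge T')[S\times S'].
\end{equation}
For relations $M\subseteq E^{[n+1]}$ and $N\subseteq E$, define the \emph{basic} relation
\[
\langle M,N\rangle=\{(p,y)\in E^{[n+1]}:M(p)\cap N(y)\text{ is positive}\}.
\]
For example, if $A\subseteq 2^\omega$ is Borel, then $T_A:=E\cap(X\times A)=\langle E,E\cap(A\times X)\rangle$ is basic, and $T_A[C]=A\cap C$.

Call $T$ \emph{linked} if, for every class $C$ and every sequence $(p_\alpha,y_\alpha)_{\alpha<\omega_1}$ in $T\cap C^{n+1}$, there are $\alpha\ne\beta$ with $(p_\alpha,y_\beta)\in T$ and $(p_\beta,y_\alpha)\in T$.

\begin{lemma}\label{linked}
Every finite product of basic relations is linked.
\end{lemma}

\begin{proof}
Judah and Shelah \cite{JS} proved that a ccc poset whose domain, order and incompatibility relation are analytic remains ccc in every forcing extension. Consequently its product with any ccc poset is ccc, and so its finite powers are ccc.

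Let $T=\bigwedge_{j<m}\langle M^j,N^j\rangle$, with all $M^j,N^j$ in $\mathbf\Sigma^0_\xi$, and fix $C$. Let $\mathbb Q_C$ be the poset of positive $\mathbf\Sigma^0_\xi$ subsets of $C$, ordered by inclusion modulo null sets and coded through a universal set. It is ccc. By (SI), its domain, order and incompatibility relation are Borel. So $\mathbb Q_C^m$ is ccc.

A point $(p,y)\in T$ from the class $C$, with $p=(p^j)_{j<m}$, gives the condition $(M^j(p^j)\cap N^j(y))_{j<m}$. If $(p,y)$ and $(p',y')$ give compatible conditions, then $(p,y')$ and $(p',y)$ are in $T$.
\end{proof}

\begin{lemma}\label{fub}
Let $T\subseteq E^{[n+1]}$ be linked, and let $S\subseteq C^n$ and $A\subseteq C$ be Borel.
\begin{enumerate}
\item[(a)] There is a Borel $S'\subseteq S$ with $S\setminus S'$ null and $T[S]=\bigcup_{p\in S'}T(p)$. There is a Borel $A'\subseteq A$ with $A\setminus A'$ null such that $T(p)\cap A$ is positive exactly when $T(p)$ meets $A'$.
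\item[(b)] $T[S]\cap A$ is null if and only if $T(p)\cap A$ is null for almost all $p\in S$.
\item[(c)] Some countable $D\subseteq A$ meets every $T(p)$ that meets $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Within $C$, every union of sets $T(p)$ equals a countable subunion. Otherwise we could choose $(p_\alpha,y_\alpha)\in T$, for $\alpha<\omega_1$, with $y_\beta\notin T(p_\alpha)$ whenever $\alpha<\beta$. The same holds for unions of sets $T^{-1}(y)$.

(a) Remove from $S$ all sets $T^{-1}(y)$ that meet $S$ in a null set. Remove from $A$ all sets $T(p)$ that meet $A$ in a null set. By the preceding paragraph, the parts removed are Borel and null.

(b) If $T$ misses $S'\times A'$, both statements hold. Suppose that $(p,y)\in T\cap(S'\times A')$. Then $T[S]\cap A$ contains the positive set $T(p)\cap A$. Also $T(p')\cap A$ is positive for every $p'$ in the positive set $T^{-1}(y)\cap S$. So both statements fail.

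(c) Otherwise we could choose $(p_\alpha,y_\alpha)\in T$, for $\alpha<\omega_1$, with $y_\alpha\in A$ and with $y_\alpha\notin T(p_\beta)$ whenever $\alpha<\beta$.
\end{proof}

\section{Changing the ideals}\label{sForce}

For each Borel subset $M$ of a finite power of $2^\omega$, fix Borel sets $M_s$, $s\in\omega^{<\omega}$, with the following properties:
\begin{itemize}
\item $M_\emptyset=M$ and $M_s=\bigcup_iM_{s^\frown i}$;
\item if $r\in\omega^\omega$ and $z_j\in M_{r|j}$ for all $j$, then $(z_j)$ converges to a point of $M$.
\end{itemize}
Such sets exist because $M$ is a continuous injective image of a closed subset of $\omega^\omega$ \cite[13.7]{K}. The \emph{refinements} of a pair $(M,N)$ are the basic relations $\langle M_s,N_t\rangle$.

Call $\cT$ \emph{adequate} if it is a countable set of finite products of basic relations, is closed under products, and contains all refinements of $(E,E)$ and all $T_U$ with $U\subseteq2^\omega$ clopen. Adequate sets clearly exist. Fix one.

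For a class $C$, let $\cO_C$ consist of all sets $\bigcup_{T\in\cT}T[S^T]$, where each $S^T$ is a Borel subset of the appropriate power of $C$. This family is closed under countable unions and, by \eqref{prod}, finite intersections. It contains $U\cap C$ for every clopen $U$. By Lemma~\ref{fub}(a), each of its members is a union of sets $T(p)$ with $T\in\cT$.

There is a countable $D_C\subseteq C$ such that
\begin{equation}\label{dense}
O\text{ is positive}\iff O\cap D_C\neq\emptyset\qquad(O\in\cO_C).
\end{equation}
Indeed, Lemma~\ref{fub}(a) gives a conull Borel $C'\subseteq C$ that misses every null $T(p)$, for all $T\in\cT$. Apply Lemma~\ref{fub}(c) to $C'$ and each $T$, and take the union.

For $O\in\cO_C$, put
\[
O^\perp=\bigcup_{T\in\cT}T\bigl[\{p:T(p)\cap O\text{ is null}\}\bigr],
\]
where $p$ ranges over tuples from $C$. By Lemma~\ref{fub}(b), this is the largest member of $\cO_C$ that meets $O$ in a null set.

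Let $\mathbb P_C$ be the poset of positive members of $\cO_C$, ordered by inclusion. Two conditions are compatible exactly when their intersection is positive. For each $n$, the conditions contained in a cylinder $[s]$ with $s\in2^n$ are dense. So a generic filter shrinks to a point of $2^\omega$. Let $\dot u$ name this point. As usual, Borel sets are reinterpreted in the extension.

\begin{lemma}\label{limit}
Suppose that $\cT$ contains all refinements of $(M,N)$, where $M\subseteq E^{[n+1]}$. Let $S\subseteq C^n$ be Borel. Let $A$ be a Borel set containing every $y$ such that $M(p)\cap N(y)\neq\emptyset$ for some $p\in S$. Then every condition contained in $\langle M,N\rangle[S]$ forces $\dot u\in A$.
\end{lemma}

\begin{proof}
Otherwise some condition $O_0\subseteq\langle M,N\rangle[S]$ forces $\dot u\notin A$. Let $(\mathcal D_j)$ list the dense subsets of $\mathbb P_C$ in a countable elementary submodel containing all the data. By the forcing theorem and Borel absoluteness, any sequence $O_0\supseteq O_1\supseteq\cdots$ of conditions from the model with $O_{j+1}\in\mathcal D_j$ shrinks to a point $u\notin A$.

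We build such a sequence together with increasing sequences $s_j,t_j,v_j\in\omega^j$ such that
\[
O_j\subseteq\langle M_{s_j},N_{t_j}\rangle[S_{v_j}].
\]
This is possible because, by countable additivity,
\[
\langle M_s,N_t\rangle[S_v]=\bigcup_{i,k,l}\langle M_{s^\frown i},N_{t^\frown k}\rangle[S_{v^\frown l}].
\]
At stage $j$, one of the sets on the right meets $O_j$ in a condition, which we extend into $\mathcal D_j$.

Choose $y_j\in O_j$, and then $p_j\in S_{v_j}$ and $q_j\in M_{s_j}(p_j)\cap N_{t_j}(y_j)$. Then $y_j\to u$. By the choice of the schemes, $p_j\to p$ and $q_j\to q$ for some $p\in S$ and $q$ with $(p,q)\in M$ and $(u,q)\in N$. So $u\in A$, a contradiction.
\end{proof}

Taking $M=N=E$ and $S=A=C$ shows that $\Vdash\dot u\in C$. Hence
\[
J_C=\{A\subseteq C\text{ Borel}:\ \Vdash_{\mathbb P_C}\dot u\notin A\}
\]
is a proper $\sigma$-ideal. Write $J(I,\cT)=(J_C)$.

Call a relation \emph{rectangular} if its restriction to each $C^n\times C$ is a countable union of Borel rectangles. No uniformity in $C$ is required.

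\begin{prop}\label{rect}
$J=J(I,\cT)$ is a system, and every basic relation formed with respect to $J$ is rectangular.
\end{prop}

\begin{proof}
We first construct an analogue of the Vaught transform. We claim that for every Borel $A\subseteq P\times2^\omega$ there is a Borel $A^*\subseteq P\times X$ such that, for all $r\in P$ and all classes $C$, we have $A^*_r\cap C\in\cO_C$ and
\[
O\Vdash\dot u\in A_r\iff O\subseteq A^*_r\qquad(O\in\mathbb P_C).
\]
The operation $\perp$, applied in each class and for each parameter, preserves Borelness by (SI). If $A$ is the product of a Borel set and a clopen set, let $A_r^*\cap C=(C\setminus A_r)^\perp$. For the complement of $A$, use $(A^*)^\perp$. For $\bigcup_iA^i$, use $(\bigcup_i(A^i)^*)^{\perp\perp}$. These are the usual forcing clauses, so the claim follows.

Now $A_r\cap C\in J_C$ if and only if $A_r^*\cap C\in I_C$. This gives (SI). By \eqref{dense},
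\[
A_r\cap B_{r'}\cap C\notin J_C\iff\exists d\in D_C\ (d\in A_r^*\text{ and }d\in B_{r'}^*).
\]
Since $D_C$ is countable, this shows both that $J_C$ is ccc and that the basic relations of $J$ are rectangular.
\end{proof}

\section{Obtaining a countable dense set}\label{sDense}

The next lemma is a standard application of the $G_0$ dichotomy \cite{KST}. That theorem says that an analytic graph on a Polish space has a countable Borel coloring if and only if there is no continuous homomorphism into it from the graph $G_0$ on $2^\omega$. The connected components of $G_0$ are dense.

\begin{lemma}\label{unif}
If $T\subseteq E^{[n+1]}$ is rectangular, there are relations $M^k\subseteq E^{[n+1]}$ and $N^k\subseteq E$, $k\in\omega$, such that for all $(q,p,y)\in E^{[n+2]}$,
\begin{equation}\label{eunif}
(p,y)\in T\iff\exists k\ \bigl(q\in M^k(p)\cap N^k(y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
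Let $V=\{(q,p,y)\in E^{[n+2]}:(p,y)\in T\}$. Join two points $(q,p,y)$ and $(q,p',y')$ of $V$ with the same first coordinate if $(p,y')\notin T$ or $(p',y)\notin T$. A continuous homomorphism from $G_0$ into this Borel graph would have constant first coordinate. But for fixed $q$ the graph has a countable Borel coloring, by rectangularity. So there is no such homomorphism, and $V$ is a union of independent Borel sets $V^k$.

Let $\tilde M^k$ and $\tilde N^k$ be the projections of $V^k$ to the coordinates $(p,q)$ and $(y,q)$. These sets are analytic. By independence, $(p,q)\in\tilde M^k$ and $(y,q)\in\tilde N^k$ together imply $(p,y)\in T$. By Lusin separation, choose a Borel $M^k$ with
\[
\tilde M^k\subseteq M^k\subseteq\{(p,q)\in E^{[n+1]}:\forall y\,((y,q)\in\tilde N^k\Rightarrow(p,y)\in T)\}.
\]
Then choose a Borel $N^k$ with
\[
\tilde N^k\subseteq N^k\subseteq\{(y,q)\in E:\forall p\,((p,q)\in M^k\Rightarrow(p,y)\in T)\}.\qedhere
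\]
\end{proof}

\begin{prop}\label{pibase}
If $E$ is strongly idealistic, there are a system $J$ and Borel sets $B_k\subseteq E$, $k\in\omega$, with the following property. For every class $C$ and every $q\in C$, the nonzero elements among the $B_k(q)$ are dense in $\mathrm{Borel}(C)/J_C$.
\end{prop}

\begin{proof}
By Proposition~\ref{rect}, fix a system $I$ whose basic relations are rectangular. Their finite products are then rectangular too. For each such product $T$, fix $M^{T,k}$ and $N^{T,k}$ as in Lemma~\ref{unif}. Also define a Borel set $Z_T\subseteq X$ by
\[
Z_T\cap C=T[\{p\in C^n:T(p)\in I_C\}].
\]
By Lemma~\ref{fub}(b), $Z_T\cap C$ is $I_C$-null and contains every $I_C$-null set of the form $T[S]$.

Closing off in $\omega$ steps, choose an adequate $\cT$ that contains, along with each of its members $T$, the relation $T_{X\setminus Z_T}$ and all refinements of all pairs $(M^{T,k},N^{T,k})$. Let $J=J(I,\cT)$.

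\emph{Claim 1. Every condition $O\in\mathbb P_C$ forces $\dot u\in O$.}

Consider one of the countably many sets $T[S]$ whose union is $O$, and take $S'$ as in Lemma~\ref{fub}(a). By \eqref{eunif} and countable additivity, $T=\bigcup_k\langle M^{T,k},N^{T,k}\rangle$. Hence
\[
T[S]=T[S']=\bigcup_k\langle M^{T,k},N^{T,k}\rangle[S'].
\]
If $p\in S'$ and $M^{T,k}(p)$ meets $N^{T,k}(y)$, then $y\in T(p)\subseteq T[S]\subseteq O$. So by Lemma~\ref{limit}, every condition contained in $\langle M^{T,k},N^{T,k}\rangle[S']$ forces $\dot u\in O$. As $T$ and $k$ vary, such conditions are dense below $O$.

\emph{Claim 2. If $O\in\cO_C$ is $I_C$-null, then $O\in J_C$.}

We have $O\subseteq\bigcup_{T\in\cT}Z_T$. Each $C\setminus Z_T$ is a condition compatible with every condition. By Claim 1 it forces $\dot u\notin Z_T$, so every condition does.

Now let $A\subseteq C$ be Borel with $A\notin J_C$, and choose a condition $O$ forcing $\dot u\in A$. By Claim 1, $O\notin J_C$. We show that $O\setminus A\in J_C$. If some $O'$ forced $\dot u\in O\setminus A$, it would be incompatible with $O$, so $O\cap O'$ would be $I_C$-null. By Claim 1, $O'$ would force $\dot u\in O\cap O'$. This contradicts Claim 2.

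Finally fix $q\in C$. The set $O$ is a union of sets $T(p)$. By \eqref{eunif}, it is therefore a union of some of the countably many sets $\{y:q\in N^{T,k}(y)\}$. One of the sets in this union is $J_C$-positive, and it is contained in $A$ modulo $J_C$. So we may let $(B_k)$ list the converses of the relations $N^{T,k}$, for $T\in\cT$ and $k\in\omega$.
\end{proof}

\section{From ideals to a free action}\label{sMetric}

Fix $J$ and $(B_k)$ as in Proposition~\ref{pibase}. In this section, null and positive refer to $J$. Let $\B=\B_C=\mathrm{Borel}(C)/J_C$. This algebra is complete, being ccc and $\sigma$-complete. We identify Borel subsets of $C$ with their classes in $\B$, and write $\B^+=\B\setminus\{0\}$.

We shall build a Polish metric space that depends on $C$ but not on a choice of $q\in C$. The method is that of the classical metrization theorems of Moore and Frink. Compare also the metrization of comeager subgroupoids in \cite{Ch}.

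\begin{lemma}\label{nbhd}
There are Borel sets $E=W_0\supseteq W_1\supseteq\cdots$ such that, for every class $C$ and every $b\in\B_C^+$:
\begin{enumerate}
\item[(a)] for almost all $y\in b$ there is $n$ with $W_n(y)\le b$;
\item[(b)] for every $n$ there is $0<a\le b$ with $a\le W_n(y)$ for almost all $y\in a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q,y\in C$, let $\mathcal G(q,y)$ be the possibly improper filter in $\B_C$ generated by the sets $B_k(q)$ that contain $y$. By (SI), the set
\[
Q=\{(y,q)\in E:\mathcal G(q,y)=\mathcal G(q',y)\text{ for almost all }q'\in[y]\}
\]
is Borel. By large section uniformization \cite[18.6]{K}, there is a Borel map $y\mapsto q(y)\in[y]$ such that $q(y)\in Q(y)$ whenever $Q(y)$ is positive. Put
\[
W_n(y)=[y]\cap\bigcap\{B_k(q(y)):k<n,\ y\in B_k(q(y))\}.
\]

To verify (a) and (b), fix $C$ and $q_0\in C$. Give $C$ a Polish topology with the same Borel sets in which all $B_k(q_0)$ are open. Remove the largest null open set, leaving a conull Polish subspace $C_0$. Nonempty open subsets of $C_0$ are positive. A positive closed subset of $C_0$ contains some positive $B_k(q_0)\cap C_0$ modulo a null open set, and so has nonempty interior. It follows that the null Borel subsets of $C_0$ are exactly the meager ones.

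For $y\in C_0$, let $\mathcal N_y$ be the filter in $\B_C$ generated by the open neighborhoods of $y$. By the Baire property,
\begin{equation}\label{bp}
\text{every Borel $b\subseteq C$ belongs to $\mathcal N_y$ for almost all $y\in b$.}
\end{equation}
Fix $q\in C$. Each basic open set $V$ is covered, modulo a null set, by the sets $B_k(q)\le V$. Together with \eqref{bp}, this gives $\mathcal G(q,y)=\mathcal N_y$ for almost all $y$.

By the Kuratowski--Ulam theorem, for almost every $y$ this equality holds for almost all $q$. For such $y$, the set $Q(y)$ is conull and $\mathcal G(q(y),y)=\mathcal N_y$. Thus the sets $W_n(y)$ generate $\mathcal N_y$ for almost all $y$.

Now (a) follows from \eqref{bp}. For (b), there is a basic open set $V$ such that $a=\{y\in b\cap V:V\le W_n(y)\}$ is positive. This $a$ works.
\end{proof}

A \emph{cover} is an assignment of a dense, downward closed set $\cU_C\subseteq\B_C^+$ to each class, such that $\{(p,x):A_p\cap[x]\in\cU_{[x]}\}$ is Borel for every Borel $A\subseteq P\times X$. We omit the subscript $C$.

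Let $\cV_n$ consist of those $a>0$ such that $a\le W_n(y)$ for almost all $y\in a$, and $a\le[s]\cap C$ for some $s\in2^n$. By Lemma~\ref{nbhd}(b) and (SI), these are covers, and $\B^+=\cV_0\supseteq\cV_1\supseteq\cdots$. Put
\[
\St_n(a)=\bigvee\{c\in\cV_n:c\wedge a\ne0\}.
\]
By density, $a\le\St_n(a)$. Moreover,
\begin{equation}\label{fine}
\text{for every $b>0$ there are $0<a\le b$ and $n$ with }\St_n(a)\le b.
\end{equation}
Indeed, by Lemma~\ref{nbhd}(a) the set $a=\{y\in b:W_n(y)\le b\}$ is positive for some $n$. If $c\in\cV_n$ and $c\wedge a\neq0$, then $c\le W_n(y)\le b$ for some $y\in a$.

For any $x\in C$, the element $\St_n(a)$ is represented by the union of those $B_k(x)$ for which there is $l$ with $0<B_l(x)\le a$ and $B_k(x)\vee B_l(x)\in\cV_n$. So $\St_n$ takes Borel families of sets to Borel families of sets, with $x$ as an additional parameter.

Define $\cU_0=\B^+$ and
\[
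\cU_{n+1}=\{a:\exists m>n\ (a\in\cV_m\text{ and }\St_m(\St_m(a))\in\cU_n)\}.
\]
By induction these are covers. Density follows by applying \eqref{fine} twice below a member of $\cU_n$, and then using the density of $\cV_m$ for large $m$. Clearly $\cU_{n+1}\subseteq\cU_n\subseteq\cV_n$. Also,
\begin{equation}\label{star}
a,b,c\in\cU_{n+1},\quad a\wedge b\ne0,\quad b\wedge c\ne0\quad\Longrightarrow\quad a\vee b\vee c\in\cU_n.
\end{equation}
To see this, let $m$ be the least of the three witnesses, and let it belong to $a'\in\{a,b,c\}$. Then $a,b,c\in\cV_m$, so $a\vee b\vee c\le\St_m(\St_m(a'))$.

A \emph{thread} is a decreasing sequence $\mathbf a=(a_i)$ with $a_i\in\cU_i$. Write $\mathbf a\prec b$ if $a_i\le b$ for some $i$. Let $\Delta_n$ be the set of pairs of threads $(\mathbf a,\mathbf b)$ such that $\mathbf a,\mathbf b\prec c$ for some $c\in\cU_n$. These relations are reflexive and symmetric, and $\Delta_0$ contains all pairs. By \eqref{star}, $\Delta_{n+1}\circ\Delta_{n+1}\circ\Delta_{n+1}\subseteq\Delta_n$.

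Let $d(\mathbf a,\mathbf b)$ be the infimum of $\sum_j2^{-n_j}$ over all finite chains from $\mathbf a$ to $\mathbf b$ whose $j$th step lies in $\Delta_{n_j}$. By the metrization lemma \cite[Chapter 6, Lemma 12]{Ke}, $d$ is a pseudometric with
\begin{equation}\label{frink}
\{d<2^{-n}\}\subseteq\Delta_n\subseteq\{d\le2^{-n}\}.
\end{equation}
Let $\Omega_C$ be the completion of the associated metric space.

For a thread $\mathbf a$, let $\pi(\mathbf a)$ be the unique $u\in2^\omega$ with $a_i\le[u|i]\cap C$ for all $i$. Threads related by $\Delta_n$ give the same first $n$ digits. So $\pi$ extends to a continuous map $\pi_C:\Omega_C\to2^\omega$.

\begin{lemma}\label{space}
\leavevmode
\begin{enumerate}
\item[(a)] There are threads $\mathbf a^{x,k}$, $k\in\omega$, dense in $\Omega_{[x]}$, such that $d(\mathbf a^{x,k},\mathbf a^{x,l})$ and $\pi(\mathbf a^{x,k})$ are Borel functions of $x\in X$.
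\item[(b)] $\pi_C^{-1}(C)$ is comeager in $\Omega_C$.
\item[(c)] The identity is the only homeomorphism $h$ of $\Omega_C$ with $\pi_C\circ h=\pi_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start $\mathbf a^{x,k}$ with $a_0=B_k(x)$ if this set is positive, and with $a_0=[x]$ otherwise. Let $a_{i+1}$ be the first $B_l(x)\le a_i$ that lies in $\cU_{i+1}$. For every $b>0$, one of these threads is $\prec b$. So they are dense, by \eqref{frink}.

Suppose that two consecutive steps of a chain are witnessed by $c$ and $c'$. The thread between them may be replaced by any thread $\prec c\wedge c'$. Hence the distances between our threads can be computed using only chains of these threads. This countable infimum is Borel in $x$, because the $\cU_n$ are covers. The map $x\mapsto\pi(\mathbf a^{x,k})$ is Borel by (SI).

(b), (c) For $b>0$, let $\hat b$ be the closure in $\Omega_C$ of $\{\mathbf a:\mathbf a\prec b\}$, and let $e(b)$ be the interior of $\hat b$. We make two observations.
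\begin{itemize}
\item For a thread $\mathbf a$, the set $\hat a_n$ lies in the closed ball of radius $2^{-n}$ around $\mathbf a$.
\item For every $b>0$ there is an open ball all of whose threads are $\prec b$, and so this ball lies in $\hat b$. Indeed, take $a$ and $n$ as in \eqref{fine}, and take the ball of radius $2^{-n}$ around a thread $\prec a$.
\end{itemize}
Thus $e$ is an order preserving map from $\B^+$ onto a dense set of nonempty regular open sets.

It also preserves incompatibility. Suppose that $e(b)\cap e(c)$ is nonempty. It contains a thread $\prec b$, and so it contains $\widehat{b'}$ for some $0<b'\le b$. Hence it contains an open ball all of whose threads are $\prec b$. This ball lies in $\hat c$, so it contains a thread $\prec c$. Therefore $b\wedge c\ne0$.

Since $\B$ is complete, $e$ is an isomorphism onto the regular open algebra of $\Omega_C$, with $e(0)=\emptyset$. For clopen $U\subseteq2^\omega$ we have $e(U\cap C)=\pi_C^{-1}(U)$. It follows that $e(A\cap C)=\pi_C^{-1}(A)$ modulo a meager set, for every Borel $A\subseteq2^\omega$. Taking $A=C$ gives (b).

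It also follows that every regular open set equals some $\pi_C^{-1}(A)$ modulo a meager set. So a homeomorphism as in (c) fixes every regular open set, and is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(1)$\Rightarrow$(2). We code $(\Omega_C,d,\pi_C)$ by closed subsets of the Urysohn space $\mathbb U$, as in \cite[\S2]{GK} and \cite[\S2]{EF}, adding further closed sets to make the stabilizers trivial.

Recall Kat\v etov's construction. For a Polish metric space $\Omega$, put $\Omega^0=\Omega$. Let $\Omega^{j+1}\supseteq\Omega^j$ be the completion of the space of finitely supported Kat\v etov functions on $\Omega^j$. A point of $\Omega^{j+1}$ is determined by its distances to the points of $\Omega^j$. The completion of $\bigcup_j\Omega^j$ is isometric to $\mathbb U$. Dense sequences in the levels, and such an isometry, can be chosen as Borel functions of the distance matrix of a dense sequence in $\Omega$ \cite[\S2]{GK}.

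Apply this to $\Omega_{[x]}$ with the sequence from Lemma~\ref{space}(a). Let $f(x)$ list the images in $\mathbb U$ of the levels $\Omega_{[x]}^j$, $j\in\omega$, and of the sets $\pi_{[x]}^{-1}(U)$, for $U$ clopen. Then $f$ is a Borel map into $\mathcal F(\mathbb U)^\omega$, where $\mathcal F(\mathbb U)$ is the Effros space. The Polish group $G=\Iso(\mathbb U)$ acts on this space in a Borel way.

If $x\mathrel Ex'$, then $f(x)$ and $f(x')$ come from the same tower and the same map $\pi$. So they lie in the same orbit. Conversely, suppose that $g\cdot f(x)=f(x')$. Then $g$ induces an isometry of $\Omega_{[x]}$ onto $\Omega_{[x']}$ that commutes with the maps $\pi$. By Lemma~\ref{space}(b), the preimages of $[x]$ and $[x']$ in $\Omega_{[x]}$ are both comeager. Hence $x\mathrel Ex'$.

If $g\cdot f(x)=f(x)$, then $g$ fixes the level $\Omega^0$ pointwise, by Lemma~\ref{space}(c). By induction it fixes every level pointwise, so $g=1$.

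Thus $f$ is a reduction, and the invariant analytic set $G\cdot f(X)$ lies in the invariant coanalytic set of points with trivial stabilizer. Choose an invariant Borel set between them. The action on it is free, so its orbit relation is Borel. Kechris and Macdonald \cite[Lemma 3.8]{KM} proved that an idealistic relation which is Borel reducible to a Borel equivalence relation is classwise Borel isomorphic to the restriction of the latter to an invariant Borel set. This gives (2).

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Let $f$ and $f'$ be mutually inverse reductions between $E$ and the orbit relation of a Polish group $G$. Put $A\subseteq[x]$ in $I_{[x]}$ when $\{g\in G:f'(g\cdot f(x))\in A\}$ is meager. This does not depend on the representative $x$, and it defines a proper ccc $\sigma$-ideal. Condition (SI) holds by \cite[16.1]{K}.
\end{proof}

\begin{rem}\label{weak}
Suppose that $E$ is Borel and that some Borel $h:X\to2^\omega$ maps every class onto $2^\omega$. Then (I) implies (SI), so Theorem~\ref{B} holds for $E$ with ``idealistic'' in (1). Indeed, we may take $P=2^\omega$. For Borel $A\subseteq2^\omega\times X$, the set $B=\{x':A_{h(x')}\cap[x']\in I_{[x']}\}$ is Borel by (I). Now $A_p\cap[x]\in I_{[x]}$ holds if and only if some, equivalently every, $x'\in[x]$ with $h(x')=p$ lies in $B$. This condition is both analytic and coanalytic.

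In particular, an arbitrary Borel $E$ is classwise Borel isomorphic to an orbit equivalence relation if and only if its product with the one-class relation on $2^\omega$ is idealistic in the sense of (I).
\end{rem}

\end{document}
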